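\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Benedicks--Amrein--Berthier principle]{The Benedicks--Amrein--Berthier uncertainty principle for covariant and nonlinear Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonzero solution to an electromagnetic Schr\"odinger equation cannot be supported in sets of finite measure at two distinct times, and that its mass is controlled by the mass outside the two sets. The sets need not be small or bounded. The result covers all bounded uniformly continuous potentials, short range magnetic fields, and many-body Coulomb systems, also in a uniform field away from its focal times. We prove the uniqueness statement for Schr\"odinger equations with polynomial nonlinearity as well. Real-valued examples show that our decay condition on the field is optimal, and that the estimate can fail for a bounded potential.
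\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We study how small the support of a solution to
\begin{equation}\label{eq:main}
  \partial_t u=i(\Delta_A-V)u
\end{equation}
can be at two distinct times. Here $u=u(x,t)\colon\Rn\times[0,T]\to\C$, and
\[
  V\colon\Rn\to\R,\qquad A\colon\Rn\to\Rn,\qquad
  \nabla_A:=\nabla-iA,\qquad \Delta_A:=\nabla_A^2 .
\]
We write $H:=-\Delta_A+V$, and we denote the magnetic field by $B$, so that $B_{jk}=\partial_jA^k-\partial_kA^j$.

The free propagator is a Fourier transform, up to a dilation and two unimodular factors. Hence each uncertainty principle is also a uniqueness theorem for free waves, and one would like to know which of these theorems survive in the presence of potentials and nonlinearities. For the Hardy principle, which concerns gaussian decay, the sharp answer was given by Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2}. Magnetic fields were included by Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela \cite{BFGRV} and, with the sharp constant, by Cassano and Fanelli \cite{CF}; see \cite{FSWZZ,FS,SWZZ} for recent developments. For nonlinear equations, Zhang \cite{Z}, Kenig, Ponce and Vega \cite{KPV}, and Ionescu and Kenig \cite{IK} proved uniqueness from vanishing, at two times, on a region containing a half-space.

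Our subject is the principle of Benedicks \cite{B} and of Amrein and Berthier \cite{AB}:

\smallskip
{\it if $f\in L^2(\Rn)$ and $\hat f$ both vanish outside sets of finite measure, then $f\equiv0$.}
\smallskip

\noindent In the stronger form of \cite{AB}, and in terms of free waves, it says that for all sets $E,F\subset\Rn$ of finite measure there is a constant $C$ such that every solution satisfies
\begin{equation}\label{eq:AB}
  \|u(0)\|_{L^2(\Rn)}\leq C\left(\|u(0)\|_{L^2(\Rn\setminus E)}+\|u(T)\|_{L^2(\Rn\setminus F)}\right).
\end{equation}
Bounds for $C$ are due to Nazarov \cite{N} and Jaming \cite{J}. Wang, Wang and Zhang \cite{WWZ} used \eqref{eq:AB} as an observability inequality, and Huang and Soffer \cite{HS} studied it for balls, in the presence of potentials. The closest work to ours is that of D'Ancona and Fiorletta \cite{DF}. They prove \eqref{eq:AB} for compact $E,F$, when $V$ is strictly subquadratic and $A$ strictly sublinear. They also treat sets of finite measure under different assumptions, and metaplectic flows.

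A dispersive estimate gives \eqref{eq:AB} at once if $|E||F|$ is small. Sets of arbitrary finite measure have been reached, as far as we know, only for flows with an explicit kernel of Fourier type or with translation symmetry. There are two obstacles. The proofs in \cite{AB,B,N} rest on translations or on periodization, which a potential destroys. On the other hand, $E$ and $F$ may be dense, so the hypothesis gives neither a rate of decay nor an open set of zeros from which a Carleman estimate could start. Theorems \ref{thm:main} and \ref{thm:nls} below, which are our main results, overcome these obstacles.

The Hardy principle holds for every bounded real $V(x)$, by \cite{EKPV2}. We first show that \eqref{eq:AB} is more sensitive.

\begin{theorem}\label{thm:example}
Let $n\geq2$ and $T>0$.
\begin{itemize}
\item[(i)] For every $M>\pi/T$ there are a smooth real $V=V(x)$ with $\|V\|_{L^\infty}\leq M$, and sets $E,F$ of finite measure, such that \eqref{eq:AB} fails for $H=-\Delta+V$.
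\item[(ii)] For every nonincreasing $\omega\colon[0,\infty)\to(0,\infty)$ with $\int_0^\infty\omega=\infty$ there are a smooth real $A=A(x)$ with $|B(x)|\leq\omega(|x|)$, and sets $E,F$ of finite measure, such that \eqref{eq:AB} fails for $H=-\Delta_A$.
\end{itemize}
\end{theorem}

Both examples are made of lenses which refocus fast and thin beams. They show that the oscillation of $V$ and the decay of $B$ have to be restricted. We consider real fields and potentials of the form
\[
  B=B_0+B_1(x),\qquad V=x\cdot\Lambda x+V_1(x)+V_2(x),
\]
where $B_0$ is a constant antisymmetric matrix and $\Lambda\geq0$ is a constant symmetric one. The singular part is a finite sum
\begin{equation}\label{eq:V2}
  V_2(x)=\sum_jW_j(L_jx),\qquad W_j\in L^{p_j}(\R^{d_j};\R),\quad 2\leq p_j<\infty,\quad p_j>\tfrac{d_j}2,
\end{equation}
with linear surjections $L_j\colon\Rn\to\R^{d_j}$. We let $S(t)$ be the $n\times n$ matrix which solves
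\[
  \ddot S=2B_0\dot S-4\Lambda S,\qquad S(0)=0,\quad\dot S(0)=I,
\]
and $BUC$ the space of bounded uniformly continuous functions on $\Rn$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $T>0$, $A\in\mathcal C^1(\Rn;\Rn)$, and let $B,V$ be as above. Assume that
\begin{align}
  &\det S(T)\neq0,\label{eq:focal}\\
  &|B_1(x)|\leq\omega(|x|),\quad\text{with $\omega\colon[0,\infty)\to[0,\infty)$ nonincreasing and integrable},\label{eq:short}\\
  &V_1\in L^\infty,\qquad T\dist_{L^\infty}(V_1,BUC)<\pi/2 .\label{eq:osc}
\end{align}
Assume also that $V_2$ is locally bounded on a connected open set of full measure, and that either $B_1\equiv0$ or $V_2\equiv0$.

Then, for all sets $E,F\subset\Rn$ of finite measure, there is $C>0$ such that \eqref{eq:AB} holds for all $u(t)=e^{-itH}f$, $f\in L^2(\Rn)$. In particular, if $u(0)$ and $u(T)$ vanish outside sets of finite measure, then $u\equiv0$.
\end{theorem}

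\begin{remark}
If $B_0=\Lambda=0$, then $S(T)=TI$ and \eqref{eq:focal} always holds. So the theorem applies for all $T$ to every $V\in BUC$, with no decay or spectral assumption, and to the Coulomb hamiltonian of any atom or molecule. It applies to every bounded measurable $V$ as long as $T\|V\|_{L^\infty}<\pi/2$. In general \eqref{eq:focal} excludes a discrete set of times. This cannot be avoided: for a uniform field of strength $b$ in the plane, and $V=0$, the excluded times are the multiples of $\pi/b$, at which $e^{-iTH}=\pm I$. By Theorem \ref{thm:example}, when $n\geq2$ the integrability in \eqref{eq:short} is optimal, and $\pi/2$ in \eqref{eq:osc} cannot be replaced by a number larger than $\pi$.
\end{remark}

\begin{remark}
Lemma \ref{lem:criterion} below gives a criterion valid for a wider class of hamiltonians. In that class, any $L^1$--$L^\infty$ bound for $e^{-iTH}$ implies \eqref{eq:AB} for all sets of finite measure, whatever the size of $|E||F|$.
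\end{remark}

Our last result concerns nonlinear equations. It also allows complex, time-dependent potentials, provided they are analytic in space.

\begin{theorem}\label{thm:nls}
Let $n\geq1$, let $m>n/2$ be an integer, and let $u\in\mathcal C([0,T];H^m(\Rn))$ solve
\begin{equation}\label{eq:nls}
  \partial_tu=i\left(\Delta u-V(x,t)u+N(u,\bar u)\right).
\end{equation}
Here $N$ is a polynomial with no terms of degree $0$ or $1$, and $V\colon\Rn\times[0,T]\to\C$ satisfies $\|\partial_x^\alpha V\|_{L^\infty}\leq M^{|\alpha|+1}\alpha!$ for some $M$ and all $\alpha$. If $u(0)$ and $u(T)$ vanish outside sets of finite measure, then $u\equiv0$.

More generally, let $e^{c|\xi|}\hat\phi_0,\,e^{c|\xi|}\hat\phi_1\in L^2$ for some $c>0$. If $u(0)=\phi_0$ and $u(T)=\phi_1$ outside sets of finite measure, then these equalities hold in all of $\Rn$.
\end{theorem}

\begin{remark}
No smallness, sign or gauge invariance is required in Theorem \ref{thm:nls}. We do not know whether the analyticity can be removed. The constant in Theorem \ref{thm:main} comes from a compactness argument, and we do not bound it in terms of $|E|$ and $|F|$. Finally, Theorem \ref{thm:example} disproves the inequality \eqref{eq:AB}; we do not know whether uniqueness also fails for those hamiltonians.
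\end{remark}

The proof of Theorem \ref{thm:main} has three steps:
\begin{enumerate}
\item position and momentum follow a linear flow up to bounded errors, which implies that the space $\mathcal N$ of solutions supported in $E$ at time $0$ and in $F$ at time $T$ has finite dimension (Section \ref{sec:main});
\item $\mathcal N$ is contained in the domain of $H$;
\item $H$ maps $\mathcal N$ to itself, so that a nontrivial $\mathcal N$ would contain an eigenfunction vanishing on a set of positive measure (Lemma \ref{lem:criterion}).
\end{enumerate}
This is the compactness--uniqueness scheme of Bardos, Lebeau and Rauch \cite{BLR}. There, step (2) comes from the propagation of singularities out of an open set, which is not available here. The new ingredient is Lemma \ref{lem:local}: the Yosida approximations of $H$, which commute with the flow, almost preserve every measurable support of finite measure.

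\section{Proof of Theorem \ref{thm:example}}\label{sec:example}
Write $x=(x_1,y)\in\R\times\R^d$, $d=n-1$. In this section, $\lesssim$ hides constants depending only on $n,T,M$. The construction rests on the following claim.

\smallskip
{\it Given $\eps,R>0$, there are smooth potentials $A,V$ of the type required in \emph{(i)}, respectively \emph{(ii)}, compactly supported in $\{|x|>R\}$ and with $|A|+|\dive A|\leq1$, sets $E,F$ with $|E|+|F|\leq\eps$, and a continuous, piecewise smooth $u\colon[0,T]\to\mathcal S(\Rn)$ with $\|u(0)\|_{L^2}=1$, such that}
\begin{equation}\label{eq:block}
\begin{split}
  &\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\lesssim\eps,\\
  &\int_0^T\left(\|(i\partial_t+\Delta_A-V)u\|_{L^2}+\|u\|_{H^1(|x|<R)}\right)dt\lesssim\eps .
\end{split}
\end{equation}

Assume the claim, and apply it with $\eps=2^{-j}$ and $R=R_j\uparrow\infty$, obtaining $A_j,V_j,E_j,F_j,u_j$. We choose $R_{j+1}$ so large that $A_j,V_j$ are supported in $\{|x|<R_{j+1}\}$ and $\int_0^T\|u_j\|_{H^1(|x|>R_{j+1})}dt\leq2^{-j}$. The supports are disjoint, so $A=\sum A_j$ and $V=\sum V_j$ are smooth and obey the required bounds. The corresponding hamiltonian satisfies $\int_0^T\|(i\partial_t-H)u_j\|_{L^2}dt\lesssim2^{-j}$. By Duhamel's formula, the solutions $e^{-itH}u_j(0)$ violate \eqref{eq:AB} for $E=\bigcup E_j$, $F=\bigcup F_j$.

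We now prove the claim. Fix a normalized gaussian solution $a(s,t)$ of $i\partial_ta+\partial_s^2a=0$, and $\ell$ such that $\|a(t)\|_{L^2(|s|>\ell)}\leq\eps$ for $t=0,T$. Let $D\subset\R^d$ be a ball of measure $\eps/(4\ell)$ centered at the origin. In each case we will construct a transversal profile $v(y,t)$ with
\begin{equation}\label{eq:focus}
  \|v(0)\|_{L^2}=1,\qquad\|v(0)\|_{L^2(D^c)}+\|v(T)\|_{L^2(D^c)}\lesssim\eps .
\end{equation}
For $k\geq1$ we then set
\[
  u_k=e^{ikx_1-ik^2t}\,a\big(x_1-k(2t-T),t\big)\,v(y,t),
\]
and $E=\{|x_1+kT|\leq\ell\}\times D$, $F=\{|x_1-kT|\leq\ell\}\times D$. The factor in front of $v$ is a free wave in $x_1$, whose norm in $H^1(-R,R)$ is at most $C_Rk(1+k|2t-T|)^{-2}$. Hence
\[
  \int_0^T\|u_k\|_{H^1(|x|<R)}\,dt\leq C_R\sup_t\|v(t)\|_{H^1(|y|<R)},
\]
uniformly in $k$. We make this smaller than $\eps$ by translating $v$, $D$ and the functions $q$, $\Phi$ below far away in $y$. The same translation puts the supports of $q$ and $\Phi$ in $\{|y|>R\}$.

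\subsection{The electric lens}
Since $M>\pi/T$, there are $\tau>0$ and a smooth $\vartheta(t)$, equal to $0$ near $[0,\tau]$ and to $\pi/2$ near $[T-\tau,T]$, with $|2\dot\vartheta|\leq M$. Take $b\in\mathcal C_c^\infty(\R^d\setminus\{0\})$ with
\[
  \|b\|_{L^2}=1,\qquad\|(y\cdot\nabla+\tfrac d2)b\|_{L^2}\leq\eps .
\]
A multiple of $|y|^{-d/2}\chi(L^{-1}\log|y|)$, with $\chi\in\mathcal C_c^\infty(\R)$ and $L$ large, will do. Put $b_r=r^{-d/2}b(y/r)$ and
\[
  \psi_0=\frac{|y|^2}{4t},\qquad\psi_1=\frac{|y|^2}{4(t-T)},\qquad
  q(y,t)=2\dot\vartheta(t)\,\eta(y)\cos(\psi_0-\psi_1),
\]
where $0\leq\eta\leq1$ is a cutoff equal to $1$ on the support of $b_r$. We use the identity
\[
  (i\partial_t+\Delta)(ce^{i\psi})=e^{i\psi}\left[-(\psi_t+|\nabla\psi|^2)c+i(c_t+2\nabla\psi\cdot\nabla c+c\Delta\psi)+\Delta c\right].
\]
The quantity $\psi_t+|\nabla\psi|^2$ vanishes for $\psi_0$ and $\psi_1$. For $2\psi_0-\psi_1$ and $2\psi_1-\psi_0$ it equals
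\[
  \Theta:=2|\nabla\psi_0-\nabla\psi_1|^2=\frac{T^2|y|^2}{2t^2(T-t)^2}.
\]
On $[\tau,T-\tau]$ define
\[
  v^0=b_r\big(\cos\vartheta\,e^{i\psi_0}-i\sin\vartheta\,e^{i\psi_1}\big),\qquad
  z=\dot\vartheta\,b_r\big(\cos\vartheta\,e^{i(2\psi_0-\psi_1)}-i\sin\vartheta\,e^{i(2\psi_1-\psi_0)}\big).
\]
The identity gives
\[
  (i\partial_t+\Delta-q)v^0=-z+O(\eps)+O_b(r^{-2}),\qquad
  (i\partial_t+\Delta-q)(z/\Theta)=-z+O_b(r^{-2}),
\]
with errors measured in $L^2(\R^d)$, uniformly in $t$. Set $v=v^0-z/\Theta$, and extend it to $[0,T]$ as a free wave. For large $r$ we have $\|(i\partial_t+\Delta-q)v\|_{L^2}\lesssim\eps$.

Since $v(\tau)=b_re^{i|y|^2/4\tau}$ and $v(T-\tau)=-ib_re^{-i|y|^2/4\tau}$, the functions $|v(0)|$ and $|v(T)|$ are fixed multiples of $r^{d/2}|\hat b(\mp ry/2\tau)|$. Thus \eqref{eq:focus} holds for large $r$. After the translation in $y$, we take
\[
  A=0,\qquad V(x)=q\Big(y,\frac T2+\frac{x_1}{2k}\Big),\qquad u=u_k .
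\]
In the variable $s=x_1-k(2t-T)$ the potential is $q(y,t+s/2k)$, which tends to $q(y,t)$ as $k\to\infty$. By dominated convergence, \eqref{eq:block} holds for large $k$.

\subsection{The magnetic lens}
Let $v(0)$ be a normalized gaussian with $\|v(0)\|_{L^2(D^c)}\leq\eps$, and let $v$ be a free wave on $[0,T/2]$. The phase of $v(T/2)$ is a quadratic polynomial, so there is a real $\Phi\in\mathcal C_c^\infty(\R^d)$ with
\[
  \|e^{i\Phi}v(T/2)-\overline{v(T/2)}\|_{L^2}\leq\eps .
\]
Continue $v$ by requiring that $e^{i\Phi}v$ be a free wave on $[T/2,T]$. By time reversal $\|e^{i\Phi}v(T)-\overline{v(0)}\|_{L^2}\leq\eps$, which gives \eqref{eq:focus}. Moreover,
\begin{equation}\label{eq:thin}
  i\partial_tv+\big(\nabla_y+i\one_{\{t>T/2\}}\nabla\Phi\big)^2v=0 .
\end{equation}

After the translation, $\Phi$ is supported in some $\{R<|y|<R'\}$. Because $\omega$ is nonincreasing and not integrable, for every $c>0$ there is $\sigma\in\mathcal C_c^\infty((R',\infty))$ with
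\[
  \int\sigma=1,\qquad|\sigma(x_1)|+|\sigma'(x_1)|\leq c\min\{1,\omega(2x_1)\}.
\]
Take $V=0$ and $A=\sigma(x_1)\Phi(y)e_1$. On the support of $A$ we have $|x|\leq2x_1$. Hence, for small $c$, $|B(x)|\leq\omega(|x|)$ and $|A|+|\dive A|\leq1$. With $\Sigma(x_1)=\int_{-\infty}^{x_1}\sigma$ and $u=e^{i\Sigma\Phi}u_k$, we compute
\[
  (i\partial_t+\Delta_A)u=e^{i\Sigma\Phi}\left(i\partial_t+\partial_1^2+(\nabla_y+i\Sigma(x_1)\nabla\Phi)^2\right)u_k .
\]
As $k\to\infty$, $\Sigma(s+k(2t-T))\to\one_{\{t>T/2\}}$ for $t\neq T/2$. By \eqref{eq:thin} and dominated convergence, \eqref{eq:block} holds for large $k$. This proves the claim and the theorem. \qed

\section{Preliminary lemmata}\label{sec:prelim}
We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and the norm of $L^2(\Rn)$, and by $\|\cdot\|_G$ the norm of $L^2(G)$. We put
\[
  P=-i\nabla_A,\qquad P^2=\sum_jP_j^2,\qquad P^{(2)}w=(P_jP_kw)_{j,k},
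\]
so that $[P_j,P_k]=iB_{jk}$. The first three lemmata only require the following assumption.
\begin{itemize}
\item[(G)] $A\in\mathcal C^1$ and $B$ is bounded. Moreover $V=V_0+W$, where $0\leq V_0\in\mathcal C^2$ has bounded Laplacian, while $W$ is real, $\Delta$-bounded with relative bound zero, and locally bounded on a connected open set $\Omega$ of full measure.
\end{itemize}
By the Sobolev embedding in $\R^{d_j}$, (G) holds in the setting of Theorem \ref{thm:main}, with $V_0=x\cdot\Lambda x$ and $W=V_1+V_2$.

\begin{lemma}\label{lem:elliptic}
Assume \emph{(G)}. Then $H$ is essentially self-adjoint on $\mathcal C_c^\infty$ and bounded below. After adding a constant to $V$ we have $H\geq1$ and
\begin{equation}\label{eq:elliptic}
  \|w\|+\|Pw\|+\|P^{(2)}w\|+\|V_0w\|\leq C\|Hw\|,\qquad w\in D(H).
\end{equation}
In particular $D(H)\subset H^2_{\mathrm{loc}}$.
\end{lemma}
\begin{proof}
The operator $P^2+V_0$ is essentially self-adjoint on $\mathcal C_c^\infty$ (see \cite[Theorem X.34]{RS}). For $w\in\mathcal C_c^\infty$, integration by parts gives
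\begin{align*}
  \|(P^2+V_0)w\|^2&=\|P^2w\|^2+\|V_0w\|^2+\int\left(2V_0|Pw|^2-\Delta V_0|w|^2\right),\\
  \|P_jP_kw\|^2&=(P_k^2w,P_j^2w)+(P_jP_kw,iB_{jk}w)+(iB_{kj}P_kw,P_jw).
\end{align*}
The second identity is checked for smooth $A$ and follows in general by mollification. Together with $\|Pw\|^2\leq\|w\|\|P^2w\|$, these bound the left hand side of \eqref{eq:elliptic} by $C(\|(P^2+V_0)w\|+\|w\|)$. By the diamagnetic inequality $|(P^2+\lambda)^{-1}f|\leq(-\Delta+\lambda)^{-1}|f|$, $\lambda>0$ (see \cite{AHS}), $W$ is $P^2$-bounded with relative bound zero. The Kato--Rellich theorem concludes the proof.
\end{proof}

We keep the normalization $H\geq1$, and we introduce the bounded operators
\[
  H_h:=H(1+h^2H)^{-1},\qquad h>0 .
\]
The point of the next lemma is that the error is small relative to $\|H_hf\|$, whatever the regularity of $f$ and of $E$.

\begin{lemma}[almost locality]\label{lem:local}
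Assume \emph{(G)}, and let $|E|<\infty$, $\eps>0$. There are sets $E_h\supset E$ with $|E_h\setminus E|\to0$ as $h\to0$, such that
\[
  \|H_hf\|_{\Rn\setminus E_h}\leq\eps\|H_hf\|
\]
for all $h>0$ and all $f\in L^2$ vanishing outside $E$.
\end{lemma}
\begin{proof}
Let $w=(1+h^2H)^{-1}f$ and $g=Hw=H_hf$. Then
\begin{equation}\label{eq:fwg}
  f=w+h^2g,\qquad\text{and}\qquad w=-h^2g\quad\text{outside }E .
\end{equation}
Fix a small $\delta$ and a large $L$. The implicit constants below do not depend on $\delta,L,h,E,f$. Divide $\Rn$ into cubes $Q$ of side $h$. Call $Q$ good if $|E\cap Q|\leq\delta|Q|$, and bad otherwise. Let $\mathcal G$ and $\mathcal B$ be the unions of the good and of the bad cubes.

We first estimate $w$ on $\mathcal G$. On any cube,
\begin{equation}\label{eq:interp}
  h\|Pw\|_Q\lesssim\|w\|_Q+h^2\|P^{(2)}w\|_Q .
\end{equation}
Indeed, an integration by parts against a cutoff gives this bound for $h\|Pw\|_{Q'}$, where $Q'$ is the concentric cube of side $h/2$. Since $|\nabla|Pw||\leq|P^{(2)}w|$, Poincar\'e's inequality gives $\|Pw\|_Q\lesssim\|Pw\|_{Q'}+h\|P^{(2)}w\|_Q$.

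On a good cube, the inequalities of H\"older and Sobolev applied to $|w|$ give, for some $\kappa=\kappa(n)>0$,
\begin{equation}\label{eq:sobolev}
  \|w\|_{Q\cap E}\lesssim\delta^\kappa\big(\|w\|_Q+h\|Pw\|_Q\big).
\end{equation}
By \eqref{eq:fwg}, $\|w\|_{Q\setminus E}\leq h^2\|g\|_Q$. Hence, for small $\delta$, \eqref{eq:interp} and \eqref{eq:sobolev} imply
\[
  \|w\|_Q+h\|Pw\|_Q\lesssim h^2\big(\|g\|_Q+\|P^{(2)}w\|_Q\big).
\]
We sum the squares over the good cubes. Using \eqref{eq:elliptic}, \eqref{eq:fwg} and \eqref{eq:sobolev}, we get
\begin{equation}\label{eq:good}
  \|w\|_{\mathcal G}+\|f\|_{\mathcal G}\lesssim h^2\|g\|,\qquad
  \|w\|_{\mathcal G\cap E}\lesssim\delta^\kappa h^2\|g\| .
\end{equation}

We now improve this away from $\mathcal B$. Let $\chi=\min\{1,\dist(x,\mathcal B)/(Lh)\}$, with $\chi=1$ if $\mathcal B$ is empty. Both $\chi$ and $\nabla\chi$ vanish a.e.\ on $\mathcal B$, and
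\[
  \Re(Hw,\chi^2w)=\|H^{1/2}(\chi w)\|^2-\|w\nabla\chi\|^2\geq-(Lh)^{-2}\|w\|_{\mathcal G}^2 .
\]
Pairing $w=f-h^2Hw$ with $\chi^2w$, and using \eqref{eq:good}, we find
\[
  \|\chi w\|^2\leq\|f\|_{\mathcal G}\|w\|_{\mathcal G\cap E}+L^{-2}\|w\|^2_{\mathcal G}
  \lesssim(\delta^\kappa+L^{-2})h^4\|g\|^2 .
\]
Set $E_h=E\cup\{\chi<1\}$. Outside $E_h$ we have $g=-h^{-2}\chi w$. The desired inequality follows once $\delta$ and $L$ are fixed in terms of $\eps$.

It remains to estimate the measure. Let $\gamma_h$ be the indicator function of the ball of radius $(L+\sqrt n)h$ centered at the origin, divided by its volume. If $\chi(x)<1$, the ball of this radius centered at $x$ contains a bad cube, so $\one_E*\gamma_h(x)\gtrsim\delta L^{-n}$. Therefore
\[
  |E_h\setminus E|\lesssim\delta^{-1}L^n\|\one_E*\gamma_h-\one_E\|_{L^1}\longrightarrow0
  \qquad\text{as }h\to0 .\qedhere
\]
\end{proof}

For a bounded operator $K$, we denote by $\|K\|_{\mathrm{ess}}$ the supremum of $\limsup\|Kf_j\|$ over all sequences $f_j\rightharpoonup0$ with $\|f_j\|\leq1$. It vanishes when $K$ is compact.

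\begin{lemma}\label{lem:criterion}
Assume \emph{(G)}, and let $U=e^{-iTH}$. If $\|\one_FU\one_E\|_{\mathrm{ess}}<1$ for all $E,F$ of finite measure, then \eqref{eq:AB} holds for all $E,F$ of finite measure.
\end{lemma}
\begin{proof}
Fix $E,F$ and let $K=\one_FU\one_E$. Since
\[
  \|f\|=\|Uf\|\leq\|Kf\|+\|f\|_{E^c}+\|Uf\|_{F^c},
\]
it suffices to prove that $\|K\|<1$. Suppose that $\|K\|=1$. By Weyl's criterion, $1$ is then an eigenvalue of $K^*K$ of finite multiplicity. Its eigenspace is
\[
  \mathcal N=\{f\in L^2:\ f=0\text{ outside }E,\ \ Uf=0\text{ outside }F\}.
\]

We claim that $\mathcal N\subset D(H)$. Apply Lemma \ref{lem:local} to $E$ and to $F$ with $\eps=1/j$. Choose $h_j\leq1/j$ so small that the resulting sets $E_j,F_j$ satisfy $|E_j\setminus E|+|F_j\setminus F|\leq2^{-j}$. Then $E'=\bigcup E_j$ and $F'=\bigcup F_j$ have finite measure.

Let $f\in\mathcal N\setminus D(H)$. By the spectral theorem $\|H_{h_j}f\|\to\infty$. The unit vectors $g_j=H_{h_j}f/\|H_{h_j}f\|$ tend weakly to zero, because $|(H_hf,\phi)|\leq\|f\|\|H\phi\|$ for $\phi\in D(H)$. Since $U$ commutes with $H_h$, Lemma \ref{lem:local} applied to $f$ and to $Uf$ gives
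\[
  \|g_j\|_{\Rn\setminus E'}\leq1/j,\qquad\|Ug_j\|_{\Rn\setminus F'}\leq1/j .
\]
Thus $\|\one_{F'}U\one_{E'}g_j\|\to1$, against the hypothesis. The claim follows.

The first and second derivatives of an $H^2_{\mathrm{loc}}$ function vanish a.e.\ on its zero set. Hence, for $f\in\mathcal N$, $Hf$ vanishes outside $E$ and $UHf=HUf$ vanishes outside $F$. So $H$ maps the nontrivial, finite dimensional space $\mathcal N$ to itself, and it has an eigenfunction $f\in\mathcal N$.

Locally in $\Omega$ we have $|\Delta f|\leq C(|f|+|\nabla f|)$. We finish as in \cite{dFG}. Let $x_0\in\Omega$ be a density point of $E^c$. Inequality \eqref{eq:sobolev}, on cubes $Q_r$ of side $r$ centered at $x_0$, and Caccioppoli's inequality give $\|f\|_{Q_r}\leq o(1)\|f\|_{Q_{2r}}$ as $r\to0$. Thus $f$ vanishes to infinite order at $x_0$. By Aronszajn's theorem \cite{A}, a solution of the above differential inequality with such a zero vanishes on the connected set $\Omega$. Hence $f=0$, a contradiction.
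\end{proof}

We will obtain compactness from continuity under the phase space translations
\[
  \rho(a,b)f(x):=e^{ib\cdot x}f(x-a).
\]
The link between such continuity and bounded symbols goes back to Cordes \cite{C}.

\begin{lemma}\label{lem:compact}
Let $U_0$ be a unitary operator with kernel $ce^{i\psi(x,y)}$, where $\psi$ is a real quadratic form with $\det\partial_x\partial_y\psi\neq0$. Let $\mathcal W$ be a bounded operator with
\begin{equation}\label{eq:cont}
  \|\rho(a,b)\mathcal W\rho(a,b)^*-\mathcal W\|\to0\qquad\text{as }(a,b)\to0 .
\end{equation}
Then $\one_FU_0\mathcal W\one_E$ is compact for all $E,F$ of finite measure.
\end{lemma}
\begin{proof}
Conjugation by a quadratic phase preserves \eqref{eq:cont}, and linear changes of variables preserve sets of finite measure. So we may assume that $U_0$ is the Fourier transform $\mathcal F$. Write the Schwartz kernel of $\mathcal F\mathcal W$ as $\mathcal K(x,y)=e^{-ix\cdot y}\sigma(x,y)$. Then the kernel of $\mathcal F\rho(a,b)\mathcal W\rho(a,b)^*$ is $e^{-ix\cdot y}\sigma(x-b,y-a)$.

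Let $\gamma_\eps$ be an even mollifier supported in the unit ball, and $\sigma_\eps=\sigma*(\gamma_\eps\otimes\gamma_\eps)$. By \eqref{eq:cont}, the operators $U_\eps$ with kernels $e^{-ix\cdot y}\sigma_\eps$ converge in norm to $\mathcal F\mathcal W$. Now
\[
  \sigma_\eps(x_0,y_0)=\big\langle\mathcal K,\ e^{ix\cdot y}\gamma_\eps(x-x_0)\gamma_\eps(y-y_0)\big\rangle,
\]
and
\[
  e^{ix\cdot y}=e^{-ix_0\cdot y_0}\,e^{ix\cdot y_0}\,e^{ix_0\cdot y}\sum_\alpha\frac{i^{|\alpha|}}{\alpha!}(x-x_0)^\alpha(y-y_0)^\alpha .
\]
Each term is a function of $x$ times a function of $y$, so $|\sigma_\eps|\leq e^n\|\gamma_\eps\|^2\|\mathcal W\|$ everywhere. Hence $\one_FU_\eps\one_E$ is Hilbert--Schmidt, and the norm limit of these operators is compact.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We have to check the hypothesis of Lemma \ref{lem:criterion}. Until Section \ref{sec:conclusion} we assume that $V_1$ is bounded and Lipschitz, and we prove that
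\begin{equation}\label{eq:compact}
  \one_Fe^{-iTH}\one_E\ \text{ is compact whenever }|E|+|F|<\infty .
\end{equation}

\subsection{Choice of the gauge}\label{sec:gauge}
The potential $A_0(x)=-\frac12B_0x$ has field $B_0$. Put $A_1=A-A_0$ and $\varphi(x)=\int_0^1x\cdot A_1(sx)\,ds$. As in \cite{BFGRV,CF}, we use the Cronstr\"om gauge
\[
  \widetilde A_1(x):=A_1(x)-\nabla\varphi(x)=\int_0^1(sx)^tB_1(sx)\,ds .
\]
This potential is bounded, since $r\omega(r)\leq\int_0^\infty\omega$. With $P_0=-i\nabla-A_0$ we have
\begin{equation}\label{eq:gauge}
  e^{-i\varphi}Pe^{i\varphi}=P_0-\widetilde A_1 .
\end{equation}
Let $H_0=P_0^2+V_0$, where $V_0=x\cdot\Lambda x$. Under its flow, the vector $Y_0=(x,P_0)$ evolves linearly:
\begin{equation}\label{eq:linear}
  e^{itH_0}Y_0e^{-itH_0}=e^{t\mathcal L}Y_0,\qquad
  \mathcal L=\begin{pmatrix}0&2I\\-2\Lambda&2B_0\end{pmatrix}.
\end{equation}
The upper right block of $e^{t\mathcal L}$ is $2S(t)$. When this block is invertible, the metaplectic operator $e^{-itH_0}$ has a kernel of the form required in Lemma \ref{lem:compact} (see \cite[Chapter 4]{F}). By \eqref{eq:focal}, this is the case for $U_0:=e^{-iTH_0}$.

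\subsection{The Lorentz force}\label{sec:lorentz}
Let $V_2\equiv0$. We may assume that $V_1\geq1$. As forms on $\mathcal C_c^\infty$, and hence on $D(H)$,
\begin{equation}\label{eq:heis}
  i[H,P_j]=2(B_0P)_j-2(\Lambda x)_j-\partial_jV_1+K_j,\qquad
  K_j:=\sum_k\big(P_k(B_1)_{jk}+(B_1)_{jk}P_k\big).
\end{equation}
The force $K_j$ is unbounded, but its total impulse is bounded.

\begin{lemma}\label{lem:impulse}
For $0\leq t\leq T$ and $f,g\in D(H^{1/2})$,
\[
  \Big|\int_0^t(K_je^{-isH}f,e^{-isH}g)\,ds\Big|\leq C\|f\|\|g\| .
\]
\end{lemma}
\begin{proof}
Let $c_0=\omega(0)$ and $c_l=2^l\omega(2^{l-1})$ for $l\geq1$. By \eqref{eq:short}, $\sum c_l<\infty$. Define
\[
  X(x)=\sum_l\frac{c_l\,x}{(4^l+|x|^2)^{1/2}},\qquad
  \mu(x)=\sum_l\frac{c_l\,4^l}{(4^l+|x|^2)^{3/2}} .
\]
Then $X$ is a gradient field, bounded with all its derivatives, and $DX\geq\mu I$. Moreover $\omega(|x|)\leq2^{3/2}\mu(x)$, while $(1+|x|)\mu$ and $\nabla\mu$ are bounded.

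For $\lambda=1,2,4,\dots$, let $\Pi_\lambda$ be the spectral projection of $H$ on $[\lambda^2,4\lambda^2)$. Let $u=e^{-itH}\Pi_\lambda f$, so that $\|Pu\|+\|V_0^{1/2}u\|\lesssim\lambda\|u\|$. The magnetic virial identity (see \cite{FV}) reads
\[
\begin{split}
  \frac d{dt}\,2\Re(X\cdot Pu,u)={}&4(DX\,Pu,Pu)+4\Re(X\cdot BPu,u)\\
  &-\int\big(\Delta\dive X+2X\cdot\nabla V\big)|u|^2 .
\end{split}
\]
It is a commutator identity on $\mathcal C_c^\infty$, and it extends to $D(H)$ by Lemma \ref{lem:elliptic}. Since $B$ is bounded and $|\nabla V|\lesssim1+V_0^{1/2}$, it gives
\begin{equation}\label{eq:sm1}
  \int_0^T\!\!\int\mu|Pu|^2\lesssim\lambda\|\Pi_\lambda f\|^2 .
\end{equation}
Next, let $v=H^{-1}u$, which is also a solution. Then
\[
  \int\mu|u|^2=(Hv,\mu u)=(Pv,\mu Pu)+(Pv,-iu\nabla\mu)+(\mu Vv,u).
\]
We apply \eqref{eq:sm1} to $u$ and $v$ in the first term, and we use $\mu V\lesssim1+V_0^{1/2}$ in the last. This yields
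\begin{equation}\label{eq:sm2}
  \int_0^T\!\!\int\mu|u|^2\lesssim\lambda^{-1}\|\Pi_\lambda f\|^2 .
\end{equation}

Let $K_{\nu\lambda}=\Pi_\nu K_j\Pi_\lambda$ and $I_{\nu\lambda}=\int_0^te^{isH}K_{\nu\lambda}e^{-isH}ds$. If $\lambda/2\leq\nu\leq2\lambda$, then \eqref{eq:sm1}, \eqref{eq:sm2} and $|B_1|\lesssim\mu$ give $\|I_{\nu\lambda}\|\lesssim1$. By orthogonality, the sum of these blocks is bounded.

If $\nu\leq\lambda/4$, then $\|K_{\nu\lambda}\|\lesssim\lambda$. The series $Z=\sum_{l\geq0}H^lK_{\nu\lambda}H^{-l-1}$ converges, with $\|Z\|\lesssim\lambda^{-1}$ and $ZH-HZ=K_{\nu\lambda}$. Hence
\[
  I_{\nu\lambda}=i\big(e^{itH}Ze^{-itH}-Z\big),\qquad\|I_{\nu\lambda}\|\lesssim\lambda^{-1},
\]
which is summable over these pairs. The blocks with $\lambda\leq\nu/4$ are their adjoints.
\end{proof}

Let $Y=(x,P)$ and $Y(t)=e^{itH}Ye^{-itH}$. We consider these on the space $\{f\in L^2: xf,\,Pf\in L^2\}$. The flow preserves this space, as one sees from $i[H,x]=2P$ after truncating $x$. By this relation, \eqref{eq:heis} and Lemma \ref{lem:impulse},
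\[
  Y(t)=Y+\int_0^t\mathcal LY(s)\,ds+R(t),\qquad\sup_{0\leq t\leq T}\|R(t)\|<\infty .
\]
Solving this linear equation, we see that $Y(T)-e^{T\mathcal L}Y$ is bounded.

Define the unitary operator $\mathcal W$ by $e^{-i\varphi}e^{-iTH}e^{i\varphi}=U_0\mathcal W$. It preserves $\{f\in H^1: xf\in L^2\}$. By \eqref{eq:gauge} and \eqref{eq:linear}, $e^{T\mathcal L}(\mathcal W^*Y_0\mathcal W-Y_0)$ is bounded. So $\mathcal W$ has bounded commutators with $x$ and $\nabla$, which generate the $\rho(a,b)$. It follows that
\[
  \|\rho(a,b)\mathcal W\rho(a,b)^*-\mathcal W\|\lesssim|a|+|b| .
\]
Lemma \ref{lem:compact} now proves \eqref{eq:compact} when $V_2\equiv0$.

\subsection{Singular potentials}\label{sec:singular}
Let now $B_1\equiv0$. By \eqref{eq:gauge} we may assume that $H=H_0+V_1+V_2$. We show that $e^{-iTH}$ depends continuously, in operator norm, on the functions $W_j\in L^{p_j}$ in \eqref{eq:V2}.

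Fix one index $j$ and drop it. By \eqref{eq:linear}, the components of $e^{itH_0}Lx\,e^{-itH_0}$ are linear in $x$ and $\nabla$, and they commute with each other. Their commutators with the components of $Lx$ form the matrix $-i\Gamma$, where $\Gamma=2LS(t)L^t$. For small $|t|$ we have $|\det\Gamma|\gtrsim|t|^d$. By the Stone--von Neumann theorem, the pair $(Lx,e^{itH_0}Lx\,e^{-itH_0})$ is unitarily equivalent to a direct sum of copies of $(z,-i\Gamma\nabla_z)$ on $L^2(\R^d)$. The inequalities of H\"older and Hausdorff--Young then give
\begin{equation}\label{eq:disp}
  \|\phi(Lx)e^{-itH_0}\phi(Lx)\|\lesssim|t|^{-d/(2p)}\|\phi\|_{L^{2p}(\R^d)}^2,\qquad0<|t|\leq\tau_0,
\end{equation}
for some $\tau_0\in(0,1]$.

For a family $\mathbf Z=(Z_j)$ with $Z_j\in L^{p_j}(\R^{d_j})$, set
\[
  [\mathbf Z]=\sum_j\|Z_j\|_{L^{p_j}},\qquad w_{\mathbf Z}(x)=\Big(\sum_j|Z_j(L_jx)|\Big)^{1/2}.
\]
Choose $q>2$ with $qd_j<4p_j$ for all $j$, so that the kernels in \eqref{eq:disp} are in $L^{q/2}_{\mathrm{loc}}$. Young's inequality and the $TT^*$ argument give, for $\tau\leq\tau_0$,
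\[
  \|w_{\mathbf Z}e^{-itH_0}f\|_{L^q(0,\tau;L^2)}\lesssim[\mathbf Z]^{1/2}\|f\| .
\]
Let $u=e^{-itH}f$ with $f\in D(H)$, and $\mathbf W=(W_j)$. We insert this estimate and its dual in Duhamel's formula. Since $q'<q$, the lemma of Christ and Kiselev \cite{CK} allows the restriction of the integral to $s<t$. We obtain
\[
  \|w_{\mathbf Z}u\|_{L^q(0,\tau;L^2)}\lesssim[\mathbf Z]^{1/2}\Big(\|f\|+\tau^{1-2/q}[\mathbf W]^{1/2}\|w_{\mathbf W}u\|_{L^q(0,\tau;L^2)}\Big).
\]
The last norm is finite because $f\in D(H)$. Taking first $\mathbf Z=\mathbf W$ and $\tau$ small, and then iterating in time, we get
\[
  \|w_{\mathbf Z}e^{-itH}f\|_{L^2(0,T;L^2)}\lesssim[\mathbf Z]^{1/2}\|f\|,
\]
uniformly for bounded $[\mathbf W]$.

If $H'$ corresponds to another family $\mathbf W'$, we use this with $\mathbf Z=\mathbf W-\mathbf W'$:
\[
\begin{split}
  \big|\big((e^{-iTH}-e^{-iTH'})f,g\big)\big|
  &\leq\int_0^T\|w_{\mathbf Z}e^{-itH}f\|\,\|w_{\mathbf Z}e^{i(T-t)H'}g\|\,dt\\
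  &\lesssim[\mathbf W-\mathbf W']\,\|f\|\|g\| .
\end{split}
\]
When all $W_j'\in\mathcal C_c^\infty$, the potential $V_1+V_2'$ is bounded and Lipschitz, so $H'$ satisfies \eqref{eq:compact} by Section \ref{sec:lorentz}. Letting $\mathbf W'\to\mathbf W$, we obtain \eqref{eq:compact} for $H$.

\subsection{Conclusion of the proof}\label{sec:conclusion}
Bounded Lipschitz functions are dense in $BUC$. So by \eqref{eq:osc} we can write $H=\widetilde H+r(x)$, where $\widetilde H$ satisfies \eqref{eq:compact}, $r$ is real, and $\theta:=T\|r\|_{L^\infty}<\pi/2$.

For $\|f\|=1$, let $u=e^{-itH}f$, $v=e^{-it\widetilde H}f$ and $c(t)=\Re(u,v)$. Since $\Re(iru,u)=0$,
\[
  |\dot c|=|\Re(iru,v-cu)|\leq\|r\|_{L^\infty}\sqrt{1-c^2},\qquad c(0)=1 .
\]
Hence $c(T)\geq\cos\theta$, and $\|u(T)-c(T)v(T)\|=\sqrt{1-c(T)^2}\leq\sin\theta$. For every $f\in L^2$ we deduce
\[
  \|\one_Fe^{-iTH}\one_Ef\|\leq\|\one_Fe^{-iT\widetilde H}\one_Ef\|+\sin\theta\,\|f\| .
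\]
Therefore $\|\one_Fe^{-iTH}\one_E\|_{\mathrm{ess}}\leq\sin\theta<1$ for all $E,F$ of finite measure. Lemma \ref{lem:criterion} gives \eqref{eq:AB}. \qed

\section{Proof of Theorem \ref{thm:nls}}\label{sec:nls}
Here no linear hamiltonian commutes with the flow. We use instead a spatial derivative, which also preserves measurable supports, and we show that $u$ is analytic in the corresponding variable. In a related spirit, Laurent and Loyola \cite{LL} use observability to propagate analyticity in time.

Let $\mathcal X=L^\infty(0,T;H^m)$, which is an algebra, and $[f]_E=\sum_{|\alpha|\leq m}\|\partial^\alpha f\|_{E^c}$.

\begin{lemma}\label{lem:fredholm}
Let $V$ be as in Theorem \ref{thm:nls}, $a,b\in\mathcal C([0,T];H^m)$, and $|E|+|F|<\infty$. There is $C$ such that every solution $w\in\mathcal C([0,T];H^m)$ of
\begin{equation}\label{eq:linearized}
  \partial_tw=i\left(\Delta w-Vw+aw+b\bar w+G\right),\qquad G\in\mathcal X,
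\end{equation}
satisfies
\begin{equation}\label{eq:fredholm}
  \|w\|_{\mathcal X}\leq C\left(\|w(0)\|_{H^{m-1}}+\|G\|_{\mathcal X}+[w(0)]_E+[w(T)]_F\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $U=e^{iT\Delta}\mathcal W$ be the propagator of $\partial_t=i(\Delta-V)$ from time $0$ to time $T$. Conjugating $\mathcal W$ by $\rho(x_0,\xi_0)$ amounts to replacing $V$ by $V(x-x_0-2t\xi_0,t)$. By Gronwall's inequality \eqref{eq:cont} holds, so $\one_FU\one_E$ is compact by Lemma \ref{lem:compact}.

Suppose that \eqref{eq:fredholm} fails. Then there are solutions $w_j$ with $\|w_j\|_{\mathcal X}=1$ for which the bracket tends to zero. The $L^2$ energy estimate gives $w_j\to0$ in $L^\infty L^2$, hence also in $L^\infty H^{m-1}$.

The functions $(i\partial_t+\Delta)w_j$ are bounded in $\mathcal X$. By the local smoothing effect \cite{CS}, $\chi w_j$ is then bounded in $L^2H^{m+1/2}$ for each $\chi\in\mathcal C_c^\infty(\Rn\times[0,T])$. By interpolation, $\chi w_j\to0$ in $L^2H^m$. Approximating $a$ and $b$ in $\mathcal X$ by such $\chi$, we find that $aw_j+b\bar w_j\to0$ in $L^2H^m$.

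Let $|\alpha|=m$ and $z_j=\partial^\alpha w_j$. We have shown that $\partial_tz_j-i(\Delta-V)z_j\to0$ in $L^1L^2$, so $z_j(T)=Uz_j(0)+o(1)$ in $L^2$. Since $[w_j(0)]_E+[w_j(T)]_F\to0$ and $z_j(0)\rightharpoonup0$,
\[
  z_j(T)=\one_FU\one_Ez_j(0)+o(1)\longrightarrow0 .
\]
Thus $w_j(T)\to0$ in $H^m$. The backward energy estimate gives $\|w_j\|_{\mathcal X}\to0$, a contradiction.
\end{proof}

Assume now that $u(0)=\phi_0$ outside $E$ and $u(T)=\phi_1$ outside $F$, with $|E|+|F|<\infty$. Write $\partial=\partial_{x_1}$, $u_k=\partial^ku/k!$, and
\[
  a=N_u(u,\bar u),\qquad b=N_{\bar u}(u,\bar u).
\]
These belong to $\mathcal C([0,T];H^m)$, because $N$ has no linear terms. Let $d$ be the degree of $N$. Formally, for $k\geq1$ the function $u_k$ solves \eqref{eq:linearized} with source
\begin{equation}\label{eq:Gk}
  G_k=-\sum_{j=1}^k\frac{\partial^jV}{j!}u_{k-j}
  +\sum_{l=2}^d\frac1{l!}\sum_{\substack{k_1+\dots+k_l=k\\k_1,\dots,k_l\geq1}}D^lN(u)[u_{k_1},\dots,u_{k_l}],
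\end{equation}
where $D^lN$ is the real differential of order $l$. Only $u_0,\dots,u_{k-1}$ occur in $G_k$.

\subsection{Regularity}
We prove by induction that $u_k\in\mathcal C([0,T];H^m)$ for all $k$. Let $\tau_hf=f(\cdot+he_1)$ and $D_h=(\tau_h-1)/h$. Translations are continuous in $L^1$, so there is a sequence $h_l\to0$ for which
\[
  E'=E\cup\bigcup_l(E-h_le_1),\qquad F'=F\cup\bigcup_l(F-h_le_1)
\]
have finite measure. Assume the claim up to $k$, and let $w=D_hu_k$ with $h=h_l$. Derivatives of a Sobolev function vanish a.e.\ on its zero set. Hence
\[
  k!\,[w(0)]_{E'}=[D_h\partial^k\phi_0]_{E'},\qquad k!\,[w(T)]_{F'}=[D_h\partial^k\phi_1]_{F'} .
\]
These are bounded uniformly in $l$, and so is $\|w(0)\|_{H^{m-1}}$.

If $k=0$, then $w$ solves \eqref{eq:linearized} with
\[
  G=(a_h-a)w+(b_h-b)\bar w-(D_hV)\tau_hu .
\]
Here $a_h,b_h$ are the averages of $N_u,N_{\bar u}$ on the segment from $u$ to $\tau_hu$, and they tend to $a,b$ in $\mathcal X$. If $k\geq1$, then $w$ solves \eqref{eq:linearized} with
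\[
  G=D_hG_k+(D_ha-D_hV)\tau_hu_k+(D_hb)\tau_h\bar u_k,
\]
which is bounded in $\mathcal X$ by the induction hypothesis. In both cases $\|G\|_{\mathcal X}\leq C+o(1)\|w\|_{\mathcal X}$.

Lemma \ref{lem:fredholm}, for the sets $E',F'$, shows that $D_{h_l}u_k$ is bounded in $\mathcal X$. Thus $u_{k+1}(t)$ is bounded in $H^m$, and it solves \eqref{eq:linearized} with source $G_{k+1}$. It is continuous in time by Duhamel's formula.

\subsection{Analyticity and conclusion}
Let $\beta_k=\|u_k\|_{\mathcal X}$. After increasing $M\geq1$, we may assume that $\|\partial^k\phi_i\|_{H^m}\leq CM^kk!$ for $i=0,1$, and that multiplication by $\partial^kV/k!$ has norm at most $CM^k$ on $\mathcal X$. We apply Lemma \ref{lem:fredholm} to $u_k$. The coefficients $a,b$ and the sets $E,F$ are the same for all $k$, and hence so is the constant. Using \eqref{eq:Gk} and $\|u_k(0)\|_{H^{m-1}}\leq\beta_{k-1}$, we obtain for $k\geq1$
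\[
  \beta_k\leq C_0\Big(M^k+\sum_{j=1}^{k-1}M^j\beta_{k-j}
  +\sum_{l=2}^d\ \sum_{\substack{k_1+\dots+k_l=k\\k_1,\dots,k_l\geq1}}\beta_{k_1}\cdots\beta_{k_l}\Big).
\]
For $0<r<1/M$, the sums $s_J=\sum_{k=1}^J\beta_kr^k$ therefore satisfy $s_0=0$ and
\[
  s_J\leq C_0\Big(\frac{Mr}{1-Mr}(1+s_{J-1})+\sum_{l=2}^ds_{J-1}^l\Big).
\]
Choose $\eta\in(0,1)$ with $C_0\sum_{l=2}^d\eta^l\leq\eta/2$, and then $r$ with $2C_0Mr/(1-Mr)\leq\eta/2$. By induction, $s_J\leq\eta$ for all $J$. Hence $\beta_k\leq r^{-k}$ for $k\geq1$.

It follows that $f=u(0)-\phi_0$ satisfies $\|\partial^kf\|\leq C^{k+1}k!$ for all $k$. Thus $e^{c'|\xi_1|}\hat f\in L^2$ for some $c'>0$, and $f$ is real analytic on almost every line parallel to $e_1$. On almost every such line it vanishes outside a set of finite length. Hence $f=0$, and in the same way $u(T)=\phi_1$. When $\phi_0=0$, the $L^2$ energy estimate for \eqref{eq:nls} gives $u\equiv0$. \qed

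\end{document}
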